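\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[On the integrable solutions of $f\geqslant f\star f$]
{On the integrable solutions of $\boldsymbol{f\geqslant f\star f}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carlen, Jauslin, Lieb and Loss proved that a real function $f\in L^1(\R^d)$ with
$f\geqslant f\star f$ is non-negative, has integral at most $\tfrac12$, and is an
explicit convolution series in $f-f\star f$. We give a short proof that does not use the
Fourier transform. When $f$ is folded into a slab with alternating signs, the $L^1$ norm
of the result cannot equal $\tfrac12$. Widening the slab gives
$\|f\|_1\leqslant\tfrac12$, and positivity then follows from the triangle inequality.
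We also prove in a few lines, without the Central Limit Theorem, their result that a
solution with integral $\tfrac12$ has an infinite first moment.
\end{abstract}

\maketitle

This note concerns the real functions $f\in L^1(\R^d)$ that satisfy
\begin{equation}\label{ineq}
f(x)\geqslant f\star f(x):=\int_{\R^d}f(x-y)f(y)\,{\rm d}y\ .
\end{equation}
Relations between functions are meant almost everywhere, and unmarked integrals are over
$\R^d$. Carlen, Jauslin, Lieb and Loss \cite{CJLL21} discovered that every such $f$ is
non-negative and has $\int f\leqslant\tfrac12$, and they described all solutions by a
series. Integrability matters: as they point out, $\sin(2\pi x)/(\pi x)$ is its own
autoconvolution on $\R$, and yet it changes sign.

We shall deduce their theorem from the single estimate
\begin{equation}\label{key}
\|f\|_1\leqslant\tfrac12\ .
\end{equation}
To obtain it, we cut $\R^d$ into slabs of width $t$ and add up the pieces of $f$ with
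alternating signs. For thin slabs nearly everything cancels, and for thick slabs nearly
nothing does. As $t$ grows, the $L^1$ norm of the sum therefore passes through every value
strictly between $0$ and $\|f\|_1$. But \eqref{ineq} forbids the value $\tfrac12$.

The proof in \cite{CJLL21} solves a quadratic equation for the Fourier transform
$\widehat f$. It follows a branch of the complex square root in from infinity, expands
this root on the closed unit disc with the help of Stirling's formula, and inverts the
transform. Positivity is then read off from the series. The theorem was extended to
$m$-fold convolutions by Nakamura and Sawano \cite{NS25}, for whose work we rely on the
account in \cite{D25}, and to polynomials by Dewan \cite{D25}. Dewan first constructs a
non-negative solution, and then identifies its Fourier transform with $\widehat f$ by a
connectedness argument. In the proof below, positivity and the bound $\tfrac12$ come first.
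They require no series, no second solution and no Fourier analysis, only basic integration
theory and the Intermediate Value Theorem. Periodization, and continuity arguments based on
a forbidden value, are classical devices, and the fact that the autoconvolution of a
non-zero, non-negative function is positive on a ball goes back to Steinhaus \cite{S20}.
Our last step, in which non-negative solutions are identified by ordering them and
comparing integrals, is a variant of an argument in \cite[Section 3]{CJL20}.

Here is \cite[Theorem 1]{CJLL21}. We write $\star^nu$ for the convolution of $n$ copies
of $u$, and define $c_n$ by the binomial series
\begin{equation}\label{cn}
\sqrt{1-s}=1-\sum_{n=1}^\infty c_ns^n\quad(|s|<1)\ ,\qquad
c_n=\frac{(2n-3)!!}{2^nn!}>0\ .
\end{equation}
(By Stirling's formula $c_n$ is of order $n^{-3/2}$, but we never use this.)

\begin{theorem}\label{main}
{\rm (i)} Suppose that $f\in L^1(\R^d)$ is real and that $u:=f-f\star f\geqslant0$. Then
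$f\geqslant0$, $\int f\leqslant\tfrac12$, and, with convergence in $L^1(\R^d)$,
\begin{equation}\label{series}
f=\frac12\sum_{n=1}^\infty c_n4^n(\star^nu)\ .
\end{equation}

{\rm (ii)} Conversely, for every $u\geqslant0$ with $\int u\leqslant\tfrac14$, this series
converges in $L^1(\R^d)$ to a solution of $f-f\star f=u$. Its integral equals $\tfrac12$
exactly when $\int u=\tfrac14$.
\end{theorem}

\begin{proof}
Let $e=(1,0,\dots,0)$. For $t>0$ and real $g\in L^1(\R^d)$, put
\begin{equation}\label{fold}
A_tg(x):=\sum_{j\in\Z}(-1)^jg(x+jte)\ ,\qquad
N_t(g):=\int_{0<x_1<t}|A_tg(x)|\,{\rm d}x\ .
\end{equation}
The translates of the slab tile $\R^d$, so the sum converges absolutely almost everywhere
and $N_t(g)\leqslant\|g\|_1$. This inequality is strict if $g>0$ on a ball of radius $t$,
because the sum then has terms of both signs on a set of positive measure. Also,
$A_tg(x+te)=-A_tg(x)$, and $A_t(g\star h)=(A_tg)\star h$ by Fubini's Theorem.

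Let $f$ be as in (i), and let $a:=\int f$, so that $\int u=a-a^2\leqslant\tfrac14$.
We claim that $N_t(f)\neq\tfrac12$ for all $t$. Suppose that $N_t(f)=\tfrac12$, and
consider the functions $p$ with
\begin{equation}\label{class}
p\geqslant0\ ,\qquad 0<\int p\leqslant\tfrac12\ ,\qquad A_tp=A_tf\ .
\end{equation}
One of them is the positive part of $A_tf$, cut off to the double slab $0<x_1<2t$. Indeed,
for $0<x_1<t$, its values at $x$ and $x+te$ are the positive and negative parts of
$A_tf(x)$. Next, if $p$ satisfies \eqref{class}, then so does $u+p\star p$, since its
integral is at most $\tfrac14+\tfrac14$ and
$$
A_t(u+p\star p-f)=A_t(p\star p-f\star f)=\bigl(A_t(p-f)\bigr)\star(p+f)=0\ .
$$
Repeat the step $p\mapsto u+p\star p$. The first step gives a function that is positive on
some ball, because $p\star p$ dominates the non-zero continuous function
$p\star\min\{p,1\}$. Each further step doubles the radius of the ball. Hence some $p$
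satisfying \eqref{class} is positive on a ball of radius $t$, and then
$\tfrac12=N_t(f)=N_t(p)<\int p\leqslant\tfrac12$. This contradiction proves the claim.

The function $t\mapsto N_t(f)$ is continuous, with limits $0$ at $t=0$ and $\|f\|_1$ at
$t=\infty$; the routine verification is Lemma~\ref{limits} below. Since it omits the value
$\tfrac12$, we have \eqref{key}. The triangle inequality, applied to $f=u+f\star f$, gives
$$
\|f\|_1-\|f\|_1^2\leqslant\int u=a-a^2\ .
$$
But $a\leqslant\|f\|_1\leqslant\tfrac12$, and $s-s^2$ is strictly increasing for
$s\leqslant\tfrac12$. Therefore $a=\|f\|_1$. Thus $f\geqslant0$ and
$\int f\leqslant\tfrac12$.

We turn to the series. Let $\gamma_n:=\tfrac12c_n4^n$. By \eqref{cn}, and by monotone
convergence at the endpoint,
$$
G(s):=\sum_{n=1}^\infty\gamma_ns^n=\tfrac12-\tfrac12\sqrt{1-4s}\ ,\qquad
0\leqslant s\leqslant\tfrac14\ .
$$
For $u$ as in (ii), the terms of $g:=\sum_n\gamma_n(\star^nu)$ are non-negative, so the sum
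converges in $L^1(\R^d)$ and $\int g=G(\int u)$. The identity $G(s)=s+G(s)^2$ says that
$\gamma_1=1$ and $\gamma_n=\sum_{j=1}^{n-1}\gamma_j\gamma_{n-j}$ for $n\geqslant2$.
Hence $g=u+g\star g$, and (ii) is proved.

Finally, let $f$ be as in (i), and form $g$ from the same $u$. Then $\int g=G(a-a^2)=a$.
Let $h:=\min\{f,g\}\geqslant0$. Both $f$ and $g$ dominate $u+h\star h$, and therefore so
does $h$. Thus $\int h-(\int h)^2\geqslant a-a^2$, while
$\int h\leqslant a\leqslant\tfrac12$. It follows that $\int h=a$, and so $f=h=g$.
\end{proof}

If \eqref{ineq} is assumed at every point, as it is in \cite{CJLL21}, then of course
$f(x)\geqslant f\star f(x)\geqslant0$ at every point.

The next result is \cite[Theorem 2]{CJLL21}. It is derived there from \eqref{series} and
the asymptotics of $c_n$, using the Central Limit Theorem when $u$ has finite variance, and
a truncation argument with the multivariate Berry--Esseen Theorem when it does not. It is
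enough to integrate $u$ against $1-\cos sx_1$, the test function familiar from tail
estimates for characteristic functions.

\begin{theorem}\label{decay}
A real, integrable solution of \eqref{ineq} with $\int f=\tfrac12$ has
$\int|x|f(x)\,{\rm d}x=\infty$.
\end{theorem}

\begin{proof}
Here $u=f-f\star f\geqslant0$ has integral $\tfrac14$. For $s>0$, let
$C:=\int f(x)\cos sx_1\,{\rm d}x$ and $S:=\int f(x)\sin sx_1\,{\rm d}x$. By the addition
formula for the cosine, $\int u(x)\cos sx_1\,{\rm d}x=C-C^2+S^2$. Hence
$\int(1-\cos sx_1)u(x)\,{\rm d}x\leqslant(\tfrac12-C)^2$, that is,
$$
\int\frac{1-\cos sx_1}{s^2}\,u(x)\,{\rm d}x\leqslant
\left(\int\frac{1-\cos sx_1}{s}\,f(x)\,{\rm d}x\right)^2\ .
$$
Let $s\to0$. By Fatou's Lemma, the lower limit of the left side is at least
$\tfrac12\int x_1^2u(x)\,{\rm d}x>0$. If $|x|f(x)$ were integrable, the right side would
tend to $0$ by dominated convergence, since $0\leqslant1-\cos sx_1\leqslant s|x|$.
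\end{proof}

\begin{remark}
If one grants the Riemann--Lebesgue Theorem and the injectivity of the Fourier transform,
then the comparison made in \cite{D25} can also be shortened in the quadratic case. Let $f$
be as in (i), and let $g\geqslant0$ be the solution that (ii) provides for the same $u$.
Then $(\widehat f-\widehat g)(1-\widehat f-\widehat g)=0$. On the open set
$\{\widehat f\neq\widehat g\}$ we thus have $\widehat f+\widehat g=1$, so this set is
bounded. If it is not empty, it has a boundary point $k\neq0$, and there
$\widehat f(k)=\widehat g(k)=\tfrac12$. Then
$\int(1-\cos2\pi k\cdot x)g(x)\,{\rm d}x\leqslant0$, which forces $g=0$ and contradicts
$\widehat g(k)=\tfrac12$. Hence $f=g$. Like the earlier proofs, this argument reaches
positivity only by way of the series.
\end{remark}

It remains to check how the quantity $N_t$ in \eqref{fold} depends on the width of the
slab.

\begin{lemma}\label{limits}
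For real $g\in L^1(\R^d)$, the function $t\mapsto N_t(g)$ is continuous on $(0,\infty)$.
It tends to $0$ as $t\to0$, and to $\|g\|_1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Since $|N_t(g)-N_t(h)|\leqslant\|g-h\|_1$ for all $t$, we may assume that $g$ is continuous
and compactly supported. Since $|A_tg|$ has period $t$ in $x_1$, we may compute $N_t(g)$ on
the slab $|x_1|<t/2$. While $t$ stays in a compact subinterval of $(0,\infty)$, only a
fixed finite set of indices $j$ contributes there, and continuity follows by dominated
convergence. For large $t$ the slab contains the support of $g$, and $N_t(g)=\|g\|_1$.
Lastly, $2A_tg=A_t\bigl(g-g(\cdot+te)\bigr)$, so that
$2N_t(g)\leqslant\|g-g(\cdot+te)\|_1$, which tends to $0$ with $t$.
\end{proof}

\end{document}
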